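# A short proof of scattering for the radial defocusing energy-supercritical NLS in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zheng proved that a radial solution of $iu_t+\Delta u=|u|^pu$ on $\mathbb R^4$, $p>4$, is global and scatters if it stays bounded in the critical Sobolev space. We give a short direct proof, which also yields an explicit spacetime bound. We apply the mass identity and the classical Lin–Strauss identity to the difference between $u$ and a small solution, and finish with a finite induction. No concentration compactness, stability theory, long-time Strichartz estimate or localized Morawetz inequality is used.

## 1. Introduction

Fix $p>4$, put $s=2-\frac2p\in(\frac32,2)$ and $F(u)=|u|^pu$, and consider
$$iu_t+\Delta u=F(u),\qquad x\in\mathbb R^4. \tag{1}$$
The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves (1) and the $\dot H^s$ norm. As in [LZ], a *solution* on an interval is a function that satisfies Duhamel's formula and lies in $C(J;\dot H^s)\cap L^{3p}(J\times\mathbb R^4)$ for each compact subinterval $J$.

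**Theorem.** *Let $u:I_{\max}\times\mathbb R^4\to\mathbb C$ be a radial maximal-lifespan solution of (1). Suppose that $\|u(t)\|_{\dot H^s}\le E$ for all $t\in I_{\max}$, where $E\ge2$. Then $I_{\max}=\mathbb R$, the limits $\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $\dot H^s$, and*
$$\int_{\mathbb R}\int_{\mathbb R^4}|u|^{3p}\,dx\,dt\le E^{CE^{2p}},\qquad C=C(p). \tag{2}$$

### Previous work

With an unspecified function of $E$ on the right of (2), this is the main theorem of Lu and Zheng [LZ]. Results of this type for NLS begin with Kenig and Merle [KM] and, in the energy-supercritical range, Killip and Visan [KV]. In dimension four, the range $2<p\le4$ was settled without radial symmetry in [MMZ, DMMZ]. Murphy [M] treated radial solutions in dimension three.

The proof in [LZ] is the only earlier one that I know for $p>4$. It has five parts:

1. a reduction to an almost periodic minimal counterexample, which rests on profile decomposition and stability theory;
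2. a long-time Strichartz estimate in the style of Dodson;
3. a negative regularity theorem, which excludes frequency cascades;
4. an additional decay theorem taken from [MMZ];
5. a frequency-localized Morawetz inequality, which excludes quasi-solitons.

Bulut [Bu] obtained an explicit bound for radial solutions in dimension three with $p=6$, by the method of Bourgain [B2] and Tao [T1]. That method relies on a Morawetz estimate over the region $t\in J$, $|x|\lesssim|J|^{1/2}$. When $s>\frac32$, this estimate already follows from the radial Sobolev inequality, so it carries no dynamical information. Wang [W] recently gave a direct proof of a different critical result, mass-critical scattering on $\mathbb R^2$, using modified energies and bilinear virial identities.

### What is new

The proof is new, and so, to my knowledge, is the bound (2). None of the five parts above is used. They are replaced by two steps.

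* **One frequency (Section 4).** Suppose that the free evolution of $P_{\le N}u(t_0)$ is small. Let $z$ be the small *nonlinear* solution with this datum. Then $u-z$ has finite mass, and the ordinary mass and Morawetz identities control it on time intervals of any length. This bounds $P_{\le N}F(u)$ in $L^1_t\dot H^s$.
* **All frequencies (Section 5).** After a bounded subdivision of time, we can raise $N$ until the added frequency shell holds a fixed amount of the $\dot H^s$ norm *at every time* in the subinterval. By Plancherel's theorem this can happen only boundedly often.

Several ideas have precedents. Evolving the low frequencies by the nonlinear flow comes from Bourgain's Fourier truncation method [B1]. Mass and Morawetz estimates for the high-frequency part of a solution appear in [CKSTT]. A joint bootstrap of a conservation law and a Morawetz estimate for a perturbed equation is used for random data in [DLM, KMV]. Section 5 is in the spirit of induction on energy [B2].

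The only results we quote are the standard inequalities in Section 2 and the decay of Bessel functions.

## 2. Notation and standard inequalities

Implicit constants depend only on $p$. We write $r=|x|$ and $\|\cdot\|_m$ for the $L^m(\mathbb R^4)$ norm. We regard $\dot H^s$ as a subspace of $L^{2p}$ by Sobolev embedding.

Let $P_{\le N}$ be the *sharp* Fourier cutoff to $|\xi|\le N$, for any $N\in[0,\infty]$, and let $P_{>N}=1-P_{\le N}$. Put
$$X(J)=L^p_t(J;L^\infty_x),\qquad q=\frac{2p}{p-1},\qquad Af=\partial_rf+\frac{3}{2r}f,\qquad D(f)=\int_{\mathbb R^4}\frac{|f|^2}{r^3}\,dx .$$

**Strichartz estimate.** The Gagliardo–Nirenberg and Sobolev inequalities give
$$\|f\|_\infty^p\lesssim\|f\|_{2p}^{p-2}\|\nabla f\|_{2p}^2\lesssim\|f\|_{\dot H^s}^{p-2}\,\||\nabla|^sf\|_4^2 .$$
Combine this with $\|e^{it\Delta}f\|_{L^2_tL^4_x}\lesssim\|f\|_2$ from [KT], and then use Minkowski's inequality. We obtain $C_0=C_0(p)$ such that, for $t_0\in J$,
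$$\|e^{it\Delta}f\|_{X(\mathbb R)}\le C_0\|f\|_{\dot H^s},\qquad \Big\|\int_{t_0}^te^{i(t-\tau)\Delta}g(\tau)\,d\tau\Big\|_{X(J)}\le C_0\|g\|_{L^1(J;\dot H^s)}. \tag{3}$$

**Chain rule.** Since $F$ is $C^2$ and $s<2$,
$$\|F(f)\|_{\dot H^s}\lesssim\|f\|_\infty^p\|f\|_{\dot H^s}. \tag{4}$$
This is the homogeneous form of the Moser–Schauder estimate [T2, Lemma A.9]. It follows from the $H^s$ form by normalizing $\|f\|_\infty=1$, dilating and approximating.

**Hardy and Sobolev inequalities.** Since $2<q<4$ and $H^{s-1}\subset H^{2/p}\subset L^q$,
$$\|Af\|_2+\|Af\|_q\lesssim\|\nabla f\|_2+\|\nabla f\|_q\lesssim\|f\|_{H^s}. \tag{5}$$
By duality $L^{q'}\subset H^{-2/p}=H^{s-2}$, where $q'=\frac{2p}{p+1}$. Hence
$$F:\dot H^s\to L^{q'}\subset H^{s-2}\quad\text{is continuous and bounded on bounded sets.} \tag{6}$$
We also use $H^{s-2}\cap\dot H^s=H^s$.

Throughout,
$$\delta=cE^{1-p},$$
where $c=c(p)\in(0,1)$ is small enough for Lemma 1 and Proposition 4. The implicit constants in those two proofs do not depend on $c$.

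## 3. Three elementary lemmas

The first lemma is the usual small-data theorem. We prove it by Kato's device of contracting in a weaker metric.

**Lemma 1.** *Let $J\ni t_0$ be a compact interval. Let $\phi$ be radial, with $\|\phi\|_{\dot H^s}\le E$ and $\|e^{i(t-t_0)\Delta}\phi\|_{X(J)}\le\delta$. Then (1) has a radial solution $z$ on $J$ with $z(t_0)=\phi$ and*
$$\sup_J\|z\|_{\dot H^s}\le2E,\qquad\|z\|_{X(J)}\le2\delta,\qquad\|F(z)\|_{L^1(J;\dot H^s)}\le1. \tag{7}$$

*Proof.* Let $z_0=e^{i(t-t_0)\Delta}\phi$. Let $B$ be the set of radial $z\in z_0+C(J;L^2)$ that obey the first two bounds in (7). By weak lower semicontinuity and Fatou's lemma, $B$ is complete in the metric of $C(J;L^2)$.

For $z\in B$, (4) gives $\|F(z)\|_{L^1\dot H^s}\lesssim\delta^pE\le c\delta$. By (3) and (6), the map
$$z\mapsto z_0-i\int_{t_0}^te^{i(t-\tau)\Delta}F(z(\tau))\,d\tau$$
therefore sends $B$ into $B\cap C(J;\dot H^s)$ if $c$ is small. It is a contraction, because
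$$\|F(z)-F(\tilde z)\|_{L^1L^2}\lesssim\delta^p\|z-\tilde z\|_{L^\infty L^2}.$$
The fixed point lies in $L^{3p}_{t,x}$, since $\|z\|_{3p}^{3p}\le\|z\|_\infty^p\|z\|_{2p}^{2p}$. ∎

The second lemma follows from radial Sobolev inequalities of Strauss type [S], whose proof we include.

**Lemma 2.** *For radial $f\in H^s$,*
$$D(f)\lesssim\|f\|_{H^s}^2,\qquad\int|f|^p\big(|f|+|Af|\big)\,dx\lesssim\|f\|_{H^s}^{p-1}D(f).$$

*Proof.* For radial Schwartz $f$, Fourier inversion reads
$$f(r)=\int_0^\infty\hat f(\rho)\,j(r\rho)\,\rho^3\,d\rho,$$
where $j(y)$ is a constant multiple of $J_1(y)/y$. The Bessel asymptotics give $|j(y)|+|j'(y)|\lesssim(1+y)^{-3/2}$. For $k\in\{0,1\}$ and $k+\frac12<\sigma<2$, Cauchy–Schwarz yields
$$|\partial_r^kf(r)|^2\lesssim\|f\|_{\dot H^\sigma}^2\int_0^\infty\frac{\rho^{3+2k-2\sigma}}{(1+r\rho)^3}\,d\rho\lesssim r^{2(\sigma-2-k)}\|f\|_{\dot H^\sigma}^2 .$$
This extends by density. Normalize $\|f\|_{H^s}=1$ and take $(k,\sigma)=(0,s),(0,1),(1,s)$. We get
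$$|f|\lesssim\min(r^{-2/p},r^{-1}),\qquad|Af|\lesssim r^{-1-2/p}.$$

Since $p>4$, it follows that $D(f)=|S^3|\int_0^\infty|f|^2\,dr\lesssim1$. Also, $|f|^{p-2}(|f|+|Af|)$ is $O(r^{-3+2/p})$ for $r\le1$ and $O(r^{1-p})$ for $r\ge1$. It is therefore $O(r^{-3})$ everywhere. Multiply by $|f|^2$ and integrate. ∎

The third lemma records the mass identity and the Lin–Strauss Morawetz identity [LS] with a forcing term.

**Lemma 3.** *Let $J\ni t_0$ be a compact interval. Let $w\in C(J;H^s)$ be radial and satisfy $iw_t+\Delta w=F(w)+e$, with $e\in C(J;L^{q'})$. Put*
$$R=\int_J\int|e|\big(|w|+|Aw|\big)\,dx\,dt .$$
*Then*
$$\sup_J\|w\|_2^2\le\|w(t_0)\|_2^2+2R,\qquad\int_JD(w)\,dt\lesssim\sup_J\|w\|_{H^s}^2+R. \tag{8}$$

*Proof.* Write $G=F(w)+e$. We claim that
$$\frac d{dt}\|w\|_2^2=2\operatorname{Im}\int\bar wG,\qquad\frac d{dt}\operatorname{Im}\int\bar w\,Aw=\frac32D(w)+2\operatorname{Re}\int\bar G\,Aw. \tag{9}$$

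Suppose first that $w\in C^1(J;H^k)$ for all $k$. The first identity is immediate. Since $A$ is antisymmetric, the left side of the second equals
$$2\operatorname{Im}\int\bar w_t\,Aw=2\operatorname{Re}\int(\bar G-\Delta\bar w)\,Aw.$$
With $v=r^{3/2}w$ we have $r^{3/2}Aw=v_r$ and $r^{3/2}\Delta w=v_{rr}-\frac3{4r^2}v$. Therefore
$$-2\operatorname{Re}\int\Delta\bar w\,Aw\,dx=|S^3|\int_0^\infty\Big(-\partial_r|v_r|^2+\frac3{4r^2}\,\partial_r|v|^2\Big)dr=\frac32D(w).$$
The boundary terms vanish because $|v_r|^2+r^{-2}|v|^2=O(r)$ near $0$ and $v\in H^2(1,\infty)$.

In general, convolve $w$ and $G$ in $x$ with a radial mollifier. The mollified functions converge in $C(J;H^s)$ and $C(J;L^{q'})$ respectively. By (5) and the first bound of Lemma 2, every term in the time-integrated form of (9) converges. This proves the claim.

For radial $f\in C_c^\infty$, integration by parts gives
$$2\operatorname{Re}\int\overline{F(f)}\,Af=\int\Big(\frac2{p+2}\,\partial_r+\frac3r\Big)|f|^{p+2}=\frac{3p}{p+2}\int\frac{|f|^{p+2}}r\ge0 .$$
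By (5), (6) and density, the left side is nonnegative for every radial $f\in H^s$. Moreover, $\bar wF(w)$ is real and $|\int\bar w\,Aw|\lesssim\|w\|_{H^s}^2$. Integrating (9) in time now gives (8). ∎

## 4. One frequency

From now on $u$ is as in the Theorem, and $I,J$ denote compact subintervals of $I_{\max}$. Define
$$V_N(I)=\int_I\|P_{\le N}F(u(t))\|_{\dot H^s}\,dt,\qquad0\le N\le\infty .$$
For $N<\infty$, (6) and Duhamel's formula show that $V_N(I)$ is the length of the $C^1$ curve $t\mapsto e^{-it\Delta}P_{\le N}u(t)$, $t\in I$, in $\dot H^s$. We have $V_0(I)=0$. By monotone convergence, $V_N(I)\uparrow V_\infty(I)$ as $N\to\infty$.

**Proposition 4.** *There is $K=C(p)E^{p+1}$ with the following property. If $0<N<\infty$ and*
$$\|e^{i(t-t_0)\Delta}P_{\le N}u(t_0)\|_{X(I)}\le\delta\quad\text{for some }t_0\in I,$$
*then $V_N(I)\le K$.*

*Proof.* By scaling we may take $N=1$. Let $z$ be the solution on $I$ given by Lemma 1 with $z(t_0)=P_{\le1}u(t_0)$. Put
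$$w=u-z,\qquad a(t)=\|z(t)\|_\infty .$$
Since $w(t_0)=P_{>1}u(t_0)$, we have
$$\|w(t_0)\|_2\le E,\qquad\sup_I\|w\|_{\dot H^s}\le3E,\qquad\int_Ia^p\,dt\le(2\delta)^p .$$
By (6) and Duhamel's formula, $w\in C(I;H^{s-2})$. As $w$ also lies in $C(I;\dot H^s)$, it lies in $C(I;H^s)$. It solves $iw_t+\Delta w=F(w)+e$, where
$$e=F(z+w)-F(z)-F(w)\in C(I;L^{q'}).$$
Considering the cases $|w|\le|z|$ and $|z|\le|w|$ separately gives
$$|e|\lesssim a^p|w|+a|w|^p. \tag{10}$$

Let $J$ be the largest subinterval of $I$ that contains $t_0$ and on which $\|w\|_2\le2E$. On $J$ we have $\|w\|_{H^s}\lesssim E$, and so $D(w)\lesssim E^2$. In particular, $Q=\int_JD(w)\,dt$ is finite.

Let $R$ be as in Lemma 3. By (10), (5) and Lemma 2,
$$R\lesssim E^2\int_Ja^p\,dt+E^{p-1}\int_Ja\,D(w)\,dt .$$
Since $a\le\delta+\delta^{1-p}a^p$, the last integral is $\lesssim\delta Q+\delta E^2$. Recall that $\delta E^{p-1}=c$. Together with the second inequality in (8), this gives
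$$R\lesssim c\,(E^2+Q),\qquad Q\lesssim E^2+R .$$
For small $c$ we conclude that $Q\lesssim E^2$ and $R\le E^2/2$.

The first inequality in (8) now gives $\|w\|_2\le\sqrt2\,E$ on $J$. By continuity, $J=I$. Thus
$$\sup_I\|w\|_{H^s}\lesssim E,\qquad\int_ID(w)\,dt\lesssim E^2. \tag{11}$$

Finally, $|F(u)-F(z)|\lesssim a^p|w|+|w|^{p+1}$, and $P_{\le1}$ maps $L^2+L^1$ boundedly into $\dot H^s$. By (7), Lemma 2 and (11),
$$V_1(I)\lesssim1+\int_I\Big(a^p\|w\|_2+\|w\|_{p+1}^{p+1}\Big)dt\lesssim1+\delta^pE+E^{p-1}\int_ID(w)\,dt\lesssim E^{p+1}.\qquad∎$$

## 5. All frequencies

Put
$$\eta=\frac{\delta}{3C_0},\qquad L=\lceil K/\eta\rceil\,\lceil(E/\eta)^p\rceil .$$

**Proposition 5.** *Let $k\ge0$ be an integer and let $0\le N<\infty$. Suppose that*
$$V_N(I)\le K\qquad\text{and}\qquad\|P_{>N}u(t)\|_{\dot H^s}^2<k\eta^2\quad\text{for all }t\in I .$$
*Then $V_\infty(I)\le L^kK$.*

*Proof.* We use induction on $k$, for all $I$ and $N$ at once. For $k=0$ the hypothesis cannot hold, so let $k\ge1$.

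*Subdividing time.* The curve $h(\tau)=e^{-i\tau\Delta}P_{\le N}u(\tau)$, $\tau\in I$, has length at most $K$ in $\dot H^s$. Cut $I$ into at most $\lceil K/\eta\rceil$ intervals on each of which its length is at most $\eta$. In each of them fix a time $\tau_0$.

By (3), $\|e^{it\Delta}h(\tau_0)\|_{X(\mathbb R)}\le C_0E$. So we can cut each interval again, into at most $\lceil(E/\eta)^p\rceil$ intervals $J$ with $\|e^{it\Delta}h(\tau_0)\|_{X(J)}\le C_0\eta$. This produces at most $L$ intervals $J$ in all. Applying (3) to $h(\tau)-h(\tau_0)$, we see that each satisfies
$$\|e^{i(t-\tau)\Delta}P_{\le N}u(\tau)\|_{X(J)}\le2C_0\eta\qquad\text{for every }\tau\in J. \tag{12}$$
It suffices to show that $V_\infty(J)\le L^{k-1}K$ for each $J$.

*Raising the frequency.* For $M\ge N$ let
$$m(M)=\min_{\tau\in J}\|(P_{\le M}-P_{\le N})u(\tau)\|_{\dot H^s}.$$
The norm is jointly continuous in $(M,\tau)$ and $J$ is compact, so $m$ is continuous. Also $m(N)=0$.

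Suppose that $M>N$ and $m(M)\le\eta$, and let $\tau$ be a minimizing time. By (12) and (3),
$$\|e^{i(t-\tau)\Delta}P_{\le M}u(\tau)\|_{X(J)}\le3C_0\eta=\delta .$$
Proposition 4 then gives $V_M(J)\le K$.

If $m(M)<\eta$ for all $M$, we let $M\to\infty$ and obtain $V_\infty(J)\le K$.

Otherwise $m(M)=\eta$ for some finite $M>N$. Then $V_M(J)\le K$, and for every $t\in J$ orthogonality gives
$$\|P_{>M}u(t)\|_{\dot H^s}^2=\|P_{>N}u(t)\|_{\dot H^s}^2-\|(P_{\le M}-P_{\le N})u(t)\|_{\dot H^s}^2<(k-1)\eta^2 .$$
The induction hypothesis, applied to $J$ and $M$, yields $V_\infty(J)\le L^{k-1}K$. ∎

**Proof of the Theorem.** Apply Proposition 5 with $N=0$ and $k=\lfloor E^2/\eta^2\rfloor+1$ to every compact interval $I\subset I_{\max}$. Here $k\lesssim E^{2p}$, and $K,L\le E^{C}$ because $E\ge2$. Hence, with $C=C(p)$,
$$\int_{I_{\max}}\|F(u(t))\|_{\dot H^s}\,dt\le L^kK\le E^{CE^{2p}}. \tag{13}$$

By Duhamel's formula and (3), $\|u\|_{X(I_{\max})}\le C_0(E+L^kK)$. Since
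$$\|u\|_{3p}^{3p}\le\|u\|_{2p}^{2p}\|u\|_\infty^p\lesssim E^{2p}\|u\|_\infty^p,$$
the bound (2) holds on $I_{\max}$ after enlarging $C$.

By (13) and Duhamel's formula, $e^{-it\Delta}u(t)$ converges in $\dot H^s$ at both ends of $I_{\max}$. Suppose that $T=\sup I_{\max}$ is finite. Then, as $t\uparrow T$, $u(t)$ converges in $\dot H^s$ to a radial $\phi$ with $\|\phi\|_{\dot H^s}\le E$. By (3), $\|e^{i(t-T)\Delta}\phi\|_{X([T,T+\varepsilon])}\le\delta$ for small $\varepsilon>0$. Lemma 1 then continues $u$ as a solution beyond $T$, contradicting maximality. The lower endpoint is treated in the same way.

Thus $I_{\max}=\mathbb R$, and $u$ scatters in both time directions. ∎
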